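\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kay}{\boldsymbol k}
\newcommand{\OK}{O_{\kay}}
\newcommand{\M}{\mathcal M}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\xx}{\mathbf x}
\newcommand{\UU}{\mathrm U}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fil}{Fil}
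\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\vol}{vol}
\newcommand{\parthead}[1]{\bigskip\centerline{\bf\large #1}}

\title[Non-degenerate special cycles]{Non-degenerate special cycles on unitary Shimura varieties: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kudla and Rapoport related the degree of a zero-dimensional special cycle on a unitary Shimura variety of signature $(n-1,1)$ to a Fourier coefficient of the central derivative of an Eisenstein series on $\UU(n,n)$. We give a short proof of their theorem, including the local multiplicity formula on which it rests. The multiplicity comes from one lemma of first order deformation theory, applied to the Verschiebung and to multiplication by $p$. Both sides then become the same count of lattices. We use no quasi-canonical liftings, displays, $p$-adic uniformization or Siegel--Weil formula, and the prime $p=2$ is allowed.
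\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the main theorem of Kudla and Rapoport in \cite{KR2}, together with its local input from \cite{KR1}. We will\\
$\bullet$ compute the multiplicities of a non-degenerate special cycle by first order deformation theory,\\
$\bullet$ express the number of its points, and the corresponding Fourier coefficient, in terms of numbers of lattices, and\\
$\bullet$ deduce the theorem without using the results of these two papers.

We first recall the statement. Fix an imaginary quadratic field $\kay$ of discriminant $\Delta$ and an integer $n\ge2$. Let $\M=\M(n-1,1)\times\M_0$ be the stack over $\OK$ of pairs $(A,E)$ of principally polarized abelian schemes with $\OK$-actions of signatures $(n-1,1)$ and $(1,0)$, the Rosati involutions inducing conjugation on $\OK$. (The wedge condition imposed in \cite{KR2} at primes dividing $\Delta$ will play no role.) The module $\Hom_{\OK}(E,A)$ has the hermitian form $(x,y)=y^*x$, where $y^*$ is the adjoint for the polarizations. For a hermitian matrix $T$ of size $m$, the special cycle $\ZZ(T)\to\M$ classifies tuples $\xx=[x_1,\dots,x_m]$ in this module with $(\xx,\xx)=T$. It is a Deligne--Mumford stack of finite type.

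Let $T\in\Herm_n(\OK)_{>0}$ have diagonal blocks $T_1,\dots,T_r$. Then $\ZZ(T)$ is open and closed in the fiber product of the $\ZZ(T_i)$ over $\M$, and one puts
$$\langle\ZZ(T_1),\dots,\ZZ(T_r)\rangle_T=\sum_p\chi\big(\ZZ(T)_p,\ \mathcal O_{\ZZ(T_1)}\otimes^{\mathbb L}\dots\otimes^{\mathbb L}\mathcal O_{\ZZ(T_r)}\big)\log p .$$
The matrix $T$ is \emph{non-degenerate} if $\ZZ(T)$ has dimension zero. We write $\Diff_0(T)$ for the set of inert primes at which $\det T$ has odd valuation.

On the analytic side, $L$ runs over the finitely many genera of self-dual hermitian $\OK$-lattices of signature $(n-1,1)$. Each has an incoherent Eisenstein series $E(z,s,L)$, recalled in section~\ref{s.eis}. The sum over all $L$ is $E(z,s)$, and the sum over the genera in a given hermitian space $V$ is $E(z,s,V)$. We write $E'_T$ for the $s$-derivative of the $T$-th term of the Fourier expansion, and $q^T=\exp(2\pi i\tr Tz)$. Put
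$$C(L)=(-1)^n\,\frac{w_{\kay}}{h_{\kay}}\,\kappa(L),\qquad \kappa(L)=\vol(\UU(n))\vol(K_L),$$
where $K_L$ is the adelic stabilizer of $L$; the explicit value is (\ref{kappa}). This is the constant $C_1$ of \cite[Theorem 11.9]{KR2}. Finally, we say that a geometric point $(A,E,\xx)$ in inert characteristic $p$ has \emph{genus $L$} if $\Hom_{\OK}(T_\ell E,T_\ell A)\simeq L_\ell$ for all $\ell\ne p$. If $\ZZ(T)$ is zero-dimensional and lies over $p$, then $\ZZ(T)^L$ denotes its part of genus $L$.

\begin{theo}\label{main}
Let $T\in\Herm_n(\OK)_{>0}$ have diagonal blocks $T_1,\dots,T_r$.

(i) If $|\Diff_0(T)|\ge2$, then $\ZZ(T)$ is empty and $E'_T(z,0,L)=0$ for every $L$.

(ii) Let $\Diff_0(T)=\{p\}$. Then $\ZZ(T)$ is non-empty and is supported in the supersingular locus over $p$. It has dimension zero exactly when $T$ is $\GL_n(O_{\kay,p})$-equivalent to $\diag(1_{n-2},p^a,p^b)$, with $0\le a<b$ and $a+b$ odd. In that case
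$$\langle\ZZ(T_1),\dots,\ZZ(T_r)\rangle_T=\length(\ZZ(T))\cdot\log p,$$
and each point of $\ZZ(T)$ has multiplicity
$$\mu_p(T)=\frac12\sum_{l=0}^ap^l(a+b+1-2l).$$

(iii) Let $T$ be non-degenerate with $\Diff_0(T)=\{p\}$, and let $V$ be the space of signature $(n-1,1)$ that differs from $(\kay^n,T)$ exactly at $\infty$ and $p$. For every $L$,
\begin{equation}\label{bygenus}
E'_T(z,0,L)=C(L)\cdot\length(\ZZ(T)^L)\log p\cdot q^T,
\end{equation}
and both sides vanish unless $L\otimes\Q\simeq V$. Hence $E'_T(z,0)=E'_T(z,0,V)$, and
\begin{equation}\label{weighted}
\sum_LC(L)^{-1}E'_T(z,0,L)=\langle\ZZ(T_1),\dots,\ZZ(T_r)\rangle_T\cdot q^T .
\end{equation}
\end{theo}

Unless $n$ and $\Delta$ are both even, $V$ contains a single genus $L$ \cite{Ja}, and (iii) reads
\begin{equation}\label{KRform}
E'_T(z,0)=E'_T(z,0,V)=C_1\cdot\langle\ZZ(T_1),\dots,\ZZ(T_r)\rangle_T\cdot q^T,\qquad C_1=C(L).
\end{equation}
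This is the form in which the identity is stated in \cite{KR2}, for $p>2$. That statement needs a small correction when $n$ is even. The constant defined there depends on the lattice $L$, so that it is independent of $T$ only for a fixed genus, and if $V$ contains two genera each must be given its own constant. Section~\ref{s.ex} shows by examples that this cannot be avoided. The identities (\ref{bygenus}) and (\ref{weighted}) hold in all cases.

Here is the idea of the proof. A point of $\ZZ(T)$ is an isogeny $E^n\to A$, so the points are counted directly by lattices containing $(\OK^n,T)$. The multiplicity is the colength of an ideal $(f_a,f_b)$ of $W[[t]]$, where $f_j=0$ is the locus to which a homomorphism of norm $p^j$ lifts. If a homomorphism is composed with a map $\varphi$ that exists over the whole deformation space, its obstruction to lifting is multiplied by $\Lie\varphi$. When $\varphi$ is the Verschiebung, this shows that the order $d_j$ of $f_j$ modulo $p$ satisfies $d_{j+1}=pd_j+1$. When $\varphi=p$, it shows that $f_j/f_{j-2}$ is an Eisenstein polynomial times a unit. Two Eisenstein polynomials of different degrees generate an ideal whose colength is the smaller degree. This gives $\mu_p(T)$ as a double sum, and the derivative of the Whittaker function at $p$ turns out to be the same sum, term by term.

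Let us compare this with earlier work. The proof in \cite{KR1,KR2} uses the stratification of Vollaard and Wedhorn \cite{VW}, a unitary version of the quasi-canonical liftings of Gross \cite{Gr}, a computation of Zink with displays, Nagaoka's density formula, $p$-adic uniformization, and Ichino's Siegel--Weil formula. Li and Zhang \cite{LZ} later proved the identity for degenerate $T$ as well, using quasi-canonical liftings, the Tate conjecture for certain Deligne--Lusztig varieties, and an uncertainty principle. Luo \cite{Lu} gave another proof, based on the modularity of generating series of divisors and on the archimedean arithmetic Siegel--Weil formula. All of these take $p$ odd. We do not treat degenerate intersections.

Several of our steps are taken from this literature, although we prove them again. The description of Dieudonn\'e modules in Proposition~\ref{points} is Vollaard's \cite{Vo}. The reduction to $n=2$ and Lemma~\ref{chain}(i) are in \cite{KR1}, and our use of the first infinitesimal neighborhood follows Howard \cite{Ho}. The quotients $f_j/f_{j-2}$ define Terstiege's difference divisors. He proved their regularity \cite{Te}, and Zhu \cite{Zh} derived it from Grothendieck--Messing theory. They are the quasi-canonical divisors of \cite{KR1}, and the plan of summing over these goes back to Gross and Keating \cite{GK}, but we never need this interpretation. Formula (\ref{CY}) is the hermitian version \cite{LZ} of a formula of Cho and Yamauchi \cite{CY}, and rests on Kitaoka's decomposition into primitive densities \cite{Ki}. What we believe to be new is the Verschiebung recursion, and the way in which it combines with regularity and with the count in section~\ref{s.den} to give the whole theorem.

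The note has five parts. Part I determines the points of $\ZZ(T)$, Part II its local rings, and Part III the Fourier coefficients. Part IV combines these, and Part V contains the examples. The results used without proof are standard facts about hermitian forms, CM elliptic curves, $p$-divisible groups and Eisenstein series, and are stated where they are needed.

\bigskip
\centerline{\it Notation and conventions}

The class number, number of units and quadratic character of $\kay$ are $h_{\kay}$, $w_{\kay}$ and $\chi$. We put $O_\ell=\OK\otimes\Z_\ell$. Hermitian forms are linear in the first variable. We write $L_T$ for $\OK^n$ with Gram matrix $T$, and $V_T=L_T\otimes\Q$.

We use the following facts from \cite{Ja}. For $\ell\nmid\Delta$ there is one self-dual $O_\ell$-lattice of each rank, up to isometry. For $\ell$ inert, including $\ell=2$, every integral $O_\ell$-lattice $M$ has an orthogonal basis with norms $\ell^{c_1},\dots,\ell^{c_n}$. We call the $c_i$ the \emph{exponents} of $M$. The number $\tau(M)$ of positive exponents is the dimension of the radical of $M/\ell M$. By Landherr's theorem, global hermitian spaces are classified by their localizations, subject only to the product formula for the determinant.

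For an inert prime $p$, let $\F$ be an algebraic closure of $\OK/p$, and let $W=W(\F)$, with Frobenius $\sigma$. Both are $O_p$-algebras. A $W$-module $H$ with an action of $O_p$ splits as $H_0\oplus H_1$, where $O_p$ acts on $H_0$ by the structure map and on $H_1$ by its conjugate. Lengths and Euler characteristics on a zero-dimensional $\OK$-stack over $p$ are sums over its $\F$-points $\xi$, with weights $|\Aut\xi|^{-1}$.

\parthead{Part I: The points of a special cycle}

\section{Points and lattices}\label{s.points}

Throughout, $T\in\Herm_n(\OK)_{>0}$. Let $(A,E,\xx)$ be a geometric point of $\ZZ(T)$. Since $\det T\neq0$, the map $\xx:E^n\to A$ is an isogeny. For $\ell$ different from the characteristic, $T_\ell E$ is free of rank one over $O_\ell$, and $\xx$ identifies
$$\Lambda_\ell=\Hom_{\OK}(T_\ell E,T_\ell A)$$
with a lattice in $V_{T,\ell}$ containing $L_{T,\ell}$. This lattice is self-dual because the polarizations are principal.

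\begin{lem}\label{support}
If $p\in\Diff_0(T)$, then every geometric point of $\ZZ(T)$ is supersingular of characteristic $p$. In particular $\ZZ(T)$ is empty if $|\Diff_0(T)|\ge2$.
\end{lem}

\begin{proof}
The space $V_{T,p}$ has no self-dual lattice, so the characteristic is $p$. As $p$ is inert, $E$ is supersingular, and $A$ is isogenous to $E^n$.
\end{proof}

Until the end of Part II we assume that $\Diff_0(T)=\{p\}$. On $V_T\otimes_{\kay}W[1/p]$ consider the form $\{x\otimes c,y\otimes c'\}=c\,\sigma(c')\,(x,y)$. For a $W$-lattice $B$ let $B^\vee=\{\eta\mid\{B,\eta\}\subset W\}$. Let $\mathcal B(T)$ be the set of $B$ such that
$$L_T\subset B\subset B^\vee,\qquad\length(B^\vee/B)=1.$$
The length here is the valuation of the Gram determinant of $B$.

\begin{prop}\label{points}
Fix $E\in\M_0(\F)$. The pairs $(A,\xx)$ with $(A,E,\xx)\in\ZZ(T)(\F)$ have no automorphisms. Their isomorphism classes correspond bijectively to the families $((\Lambda_\ell)_{\ell\ne p},B)$, where $\Lambda_\ell\supset L_{T,\ell}$ is self-dual and $B\in\mathcal B(T)$. An element of $V_{T,p}$ defines a homomorphism $E[p^\infty]\to A[p^\infty]$ if and only if it lies in $B$.
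\end{prop}

\begin{proof}
An $\OK$-linear isogeny out of $E^n$ is determined, up to unique isomorphism, by $\OK$-stable overlattices of the Tate modules and of the covariant Dieudonn\'e module. The condition $(\xx,\xx)=T$ says that the polarization of $A$ pulls back to the polarization of $E^n$ defined by $T>0$. The latter descends to a principal polarization exactly when all the lattices are self-dual. This accounts for the $\Lambda_\ell$; note that $\Lambda_\ell=L_{T,\ell}$ for $\ell\nmid\det T$.

Let $N=N_0\oplus N_1$ be the rational Dieudonn\'e module of $E^n$. Its polarization form satisfies $\langle\sF\xi,\eta\rangle=\sigma\langle\xi,\sV\eta\rangle$. The summands are isotropic, and are interchanged by $\sF$ and $\sV$. In the Dieudonn\'e module $D$ of $E$ we have $\Lie E=D/\sV D$, so $\sV D_1=pD_0$, that is, $\sF D_0=D_1$. Let $1_E$ generate $D_0$. Then $\delta=\langle1_E,\sF1_E\rangle$ is a unit. The map $x\otimes c\mapsto c\,x(1_E)$ identifies $V_T\otimes_{\kay}W[1/p]$ with $N_0$, and $\{\xi,\eta\}$ with $\delta^{-1}\langle\xi,\sF\eta\rangle$.

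A lattice $B\oplus B_1\subset N_0\oplus N_1$ is therefore self-dual if and only if $B_1=\sF B^\vee$. Assume this. By duality, $\sV B\subset B_1$ is equivalent to $\sF B\subset B_1$, and $\sF B_1\subset B$ is equivalent to $\sV B_1\subset B$. So the lattice is a Dieudonn\'e module if and only if $pB^\vee\subset B\subset B^\vee$. Then $(\Lie A)_0=B/pB^\vee$, and the signature is $(n-1,1)$ if and only if $B^\vee/B$ has length one. Finally, since $1_E$ and $\sF1_E$ generate $D$, an element of $V_{T,p}$ maps $D$ into $B\oplus B_1$ if and only if it lies in $B$.
\end{proof}

Since $\ord_p\det T$ is odd, the condition $\tau(L_{T,p})\le2$ is the condition on $T$ in Theorem~\ref{main}(ii). If it holds, $L_{T,p}$ has an orthogonal basis
\begin{equation}\label{basis}
u_1,\dots,u_{n-2},\ p^\alpha u,\ p^\beta v,\qquad(u_i,u_i)=(u,u)=1,\quad(v,v)=p,
\end{equation}
where $\{a,b\}=\{2\alpha,2\beta+1\}$. Let $\Lambda$ be the $O_p$-span of $u_1,\dots,u_{n-2},u,v$.

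\begin{lem}\label{lattices}
(i) For $\ell\ne p$, the lattice $L_{T,\ell}$ is contained in a self-dual lattice.

(ii) If $\tau(L_{T,p})\le2$, every lattice $B$ with $L_T\subset B\subset B^\vee$ is contained in $\Lambda\otimes W$, and $\mathcal B(T)=\{\Lambda\otimes W\}$.

(iii) If $\tau(L_{T,p})\ge3$, then $\mathcal B(T)$ is infinite.
\end{lem}

\begin{proof}
At an inert prime $\ell$ we can enlarge an integral lattice in two ways. Dividing a basis vector by $\ell$ replaces an exponent $c\ge2$ by $c-2$. If two basis vectors $y,y'$ have the same exponent $c\ge1$, adjoining $(y+\epsilon y')/\ell$ with $\epsilon\bar\epsilon=-1$ replaces $(c,c)$ by $(c-1,c-1)$.

(i) For $\ell$ inert the sum of the exponents is even, and these two operations make all exponents zero. For $\ell$ split, the two idempotent components of $V_{T,\ell}$ are in duality, and we replace one component of the lattice by the dual of the other. For $\ell$ ramified with uniformizer $\pi$, let $M$ be integral and not self-dual, and choose $y\notin M$ in the dual lattice with $\pi y\in M$. Then $(y,y)\in\pi^{-1}O_\ell\cap\Q_\ell=\Z_\ell$, so $M+O_\ell y$ is a larger integral lattice.

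(ii) Let $\xi=\sum c_iu_i+cu+c'v\in B$. Then $c_i=\{\xi,u_i\}\in W$, hence $c\sigma(c)+pc'\sigma(c')\in W$. The two terms cannot have the same finite valuation, so $c,c'\in W$. The last assertion follows by comparing Gram determinants.

(iii) Make all positive exponents equal to $1$ or $2$. The number of $1$'s is odd; if there is only one, replace two $2$'s by $1$'s. Removing the surplus, we reach a lattice $M$ with exponents $(1,1,1,0,\dots,0)$. Let $y_1,y_2,y_3$ be its basis vectors of norm $p$. Then
$$M\otimes W+Wp^{-1}(c_1y_1+c_2y_2+c_3y_3)$$
lies in $\mathcal B(T)$ whenever $(c_i)\in W^3$ reduces to a point of the plane curve $\sum c_i^{p+1}=0$. Distinct points give distinct lattices.
\end{proof}

Let $N_\ell(T,L)$ be the number of lattices in $V_{T,\ell}$ that contain $L_{T,\ell}$ and are isometric to $L_\ell$.

\begin{cor}\label{count}
The cycle $\ZZ(T)$ is non-empty, and has dimension zero if and only if $\tau(L_{T,p})\le2$. Each $\F$-point has a unique genus, which lies in the space $V$ of Theorem~\ref{main}. If $\tau(L_{T,p})\le2$, then
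$$\sum_{\xi\in\ZZ(T)^L(\F)}\frac1{|\Aut\xi|}=\frac{h_{\kay}}{w_{\kay}}\prod_{\ell\ne p}N_\ell(T,L).$$
\end{cor}

\begin{proof}
By Deuring's theory, $\M_0(\F)$ has $h_{\kay}$ isomorphism classes, each with automorphism group $\OK^\times$ (see \cite{KRY}). By Landherr's theorem $V$ exists, and $V_p$ contains a self-dual lattice. So each family $(\Lambda_\ell)_{\ell\neq p}$ is locally isometric to exactly one genus, and this lies in $V$. Now apply Proposition~\ref{points} and Lemma~\ref{lattices}.
\end{proof}

\parthead{Part II: The local rings}

\section{The locus where a homomorphism lifts}

Let $(R,\mm)$ be a complete noetherian local $W$-algebra with residue field $\F$, and let $\YY$, $\XX$ be $p$-divisible groups over $R$. For a homomorphism $x:\YY_\F\to\XX_\F$ there is an ideal $I(x)\subset\mm$ such that $x$ lifts to $R/J$ if and only if $I(x)\subset J$. The lift is unique, and the formation of $I(x)$ commutes with any local base change, whether $W$-linear or not. This is \cite[Proposition 2.9]{RZ}, applied modulo each power of $\mm$ to the quasi-isogeny $\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$ of $\YY\times\XX$.

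Let $H(\XX)$ be the Lie algebra of the universal vector extension, with Hodge filtration $\Fil\XX$ and quotient $\Lie\XX$. We need Grothendieck--Messing theory \cite[V, Theorem 1.6]{Me} only for ideals $J$ of square zero, with the trivial divided powers. These are nilpotent, also for $p=2$. The theory says that $H(\XX)$ depends functorially on $\XX$ modulo $J$, that lifts of a group correspond to lifts of its Hodge filtration, and that a homomorphism lifts exactly when it respects the lifted filtrations.

Now let $O_p$ act on the groups. We call $(\YY,\XX)$ a \emph{pair of index $i$} if $\Fil\YY=H(\YY)_i$, and if this module and $(\Lie\XX)_i$ both have rank one.

\begin{lem}\label{chain}
Let $(\YY,\XX)$ be a pair of index $i$, and let $x:\YY_\F\to\XX_\F$ be $O_p$-linear.

(i) The ideal $I(x)$ is principal, say $I(x)=(f)$.

(ii) Let $(\YY,\XX')$ be another such pair, and let $\varphi:\XX\to\XX'$ be an $O_p$-linear homomorphism over $R$. Suppose that $(\Lie\XX)_i\to(\Lie\XX')_i$ is multiplication by $c$ in some bases. Then
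$$I(\varphi\circ x)+(f^2)=(cf,f^2).$$
\end{lem}

\begin{proof}
Put $J=I(x)$. The lift of $x$ to $R/J$ induces an $O_p$-linear map $H(\YY)\to H(\XX)$ over $R/J^2$. The resulting map of lines $\Fil\YY\to(\Lie\XX)_i$ is given by an element $f\in J$, well defined modulo $J^2$. For $J^2\subset J'\subset J$, the homomorphism $x$ lifts to $R/J'$ if and only if $f\in J'$. Hence $J=(f)+J^2$, and $J=(f)$ by Nakayama's lemma. The homomorphism $\varphi\circ x$ also lifts to $R/J$, and by functoriality its map of lines is given by $cf$. The same criterion gives $I(\varphi\circ x)+J^2=(cf)+J^2$.
\end{proof}

Let $X$ be a principally polarized $p$-divisible group over $\F$ with a compatible $O_p$-action of signature $(n-1,1)$. The polarization puts $H(X)_0$ and $H(X)_1$ in perfect duality. A lift of the Hodge filtration preserves the action and the polarization exactly when it is graded and its two components annihilate each other. Thus either component can be lifted freely, and it determines the other. Consequently the deformation ring of $X$ with its structure is $W[[t_1,\dots,t_{n-1}]]$. In signature $(1,0)$ it is $W$.

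Apply this to $X=A[p^\infty]$ and $Y=E[p^\infty]$ at a point $\xi=(A,E,\xx)\in\ZZ(T)(\F)$. By the Serre--Tate theorem, the completed strict local rings are
\begin{equation}\label{localring}
\widehat{\mathcal O}_{\M,\xi}=W[[t_1,\dots,t_{n-1}]],\qquad\widehat{\mathcal O}_{\ZZ(T),\xi}=\widehat{\mathcal O}_{\M,\xi}/\big(I(x_1)+\dots+I(x_n)\big).
\end{equation}
The universal deformations $(\YY,\XX)$ form a pair of index $1$.

\section{The multiplicity in the non-degenerate case}

Put $e_0=1$ and $e_j=p^j+p^{j-1}$ for $j\ge1$.

\begin{theo}\label{length}
If $L_{T,p}$ has the basis (\ref{basis}), then for every $\xi\in\ZZ(T)(\F)$,
\begin{equation}\label{doublesum}
\length\widehat{\mathcal O}_{\ZZ(T),\xi}=\sum_{i=0}^\alpha\sum_{j=0}^\beta e_{\min(2i,\,2j+1)}=\mu_p(T).
\end{equation}
\end{theo}

We first reduce to $n=2$. The ideal in (\ref{localring}) depends only on the $O_p$-span of the $x_i$, so we may use the basis (\ref{basis}). By Proposition~\ref{points} and Lemma~\ref{lattices}(ii), the $u_i$, $u$ and $v$ are homomorphisms $Y\to X$. Wherever the $u_i$ lift, the self-adjoint idempotent $\sum u_iu_i^*$ splits the deformation orthogonally as $\YY^{n-2}\times\XX'$, with $\XX'$ of signature $(1,1)$. Conversely, the $u_i$ lift to any such product. So their lifting locus is the deformation space of $\XX'_\F$. Moreover $u$ and $v$ map into $\XX'_\F$.

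We may thus assume that $\XX$ is the universal deformation of $X$, of signature $(1,1)$, over $R=W[[t]]$. The idempotent $uu^*$ gives $X=Y\times Y'$, with $u$ the first inclusion. As $u^*v=0$ and $v^*v=p$, the map $v$ is an isogeny $Y\to Y'$ of degree $p$. Put
$$y_{2i}=p^iu,\qquad y_{2i+1}=p^iv,\qquad I(y_j)=(f_j).$$
Then $y_j$ is an isogeny of degree $p^j$ from $Y$ onto a direct factor of $X$. We must find the colength of $(f_{2\alpha},f_{2\beta+1})$. For $f\in R$, let $\ord\bar f$ be the order of its image in $\F[[t]]$.

\begin{prop}\label{modp}
We have $\ord\bar f_j=1+p+\dots+p^j$.
\end{prop}

\begin{proof}
We work over $\F[[t]]$, where $\YY$ is constant. Let $G$ be any supersingular $p$-divisible group of height $2$ over $\F$ with an $O_p$-action, regarded as a constant group. Then $(G,\XX)$ is a pair of some index $i$, because both components of $\Lie\XX$ are lines. For an $O_p$-linear $y:G\to X$, let $d(y)\ge1$ be the order of a generator of $I(y)$.

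Modulo $t^2$ we have $H(\XX)=H(X)\otimes\F[t]/t^2$. By universality, neither component of $\Fil\XX$ is constant. In other words, for $i=0,1$,
\begin{equation}\label{KS}
(\Fil X)_i\otimes\F[t]/t^2\quad\text{maps onto}\quad t\,(\Lie\XX)_i\ \bmod t^2.
\end{equation}
If $y$ is an isomorphism onto a direct factor, it maps $\Fil G$ onto $(\Fil X)_i$, and (\ref{KS}) gives $d(y)=1$.

Next we claim that, if $d=d(y)$ is finite and $\Ver_G:G^{(p)}\to G$ is the Verschiebung, then
\begin{equation}\label{recursion}
d(y\circ\Ver_G)=pd+1 .
\end{equation}
We have $y\circ\Ver_G=\Ver_X\circ y^{(p)}$. The pair $(G^{(p)},\XX^{(p)})$ and the map $y^{(p)}$ arise by base change along the absolute Frobenius of $\F[[t]]$, so $I(y^{(p)})=(t^{pd})$. We apply Lemma~\ref{chain}(ii) to $\varphi=\Ver_\XX:\XX^{(p)}\to\XX$.

For each of the supersingular factors $Y$ and $Y'$, the Verschiebung has degree $p$ and vanishes on the Lie algebra. So the image of $H(\Ver)$ is a line contained in $\Fil$, hence equal to it. The image of $H(\Ver_X)$ is therefore $\Fil X$. Modulo $t^2$, the map $H(\varphi)$ is the constant extension of $H(\Ver_X)$, by functoriality. By (\ref{KS}), $\varphi$ acts on each component of the Lie algebra by $t$ times a unit. (This is Igusa's simple zero of the Hasse invariant.) The lemma now gives
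$$I(y\circ\Ver_G)+(t^{2pd})=(t^{pd+1}).$$
Since $pd+1<2pd$, this proves (\ref{recursion}).

Finally, the one-dimensional formal group $Y$ has just one subgroup of order $p^j$. Hence $y_j$ is the iterated Verschiebung $Y\to Y^{(p^{-j})}$, followed by an isomorphism onto a direct factor of $X$. Apply (\ref{recursion}) $j$ times.
\end{proof}

Since $y_j=py_{j-2}$, the element $f_{j-2}$ divides $f_j$. Put $g_0=f_0$, $g_1=f_1$, and $g_j=f_j/f_{j-2}$ for $j\ge2$. By Proposition~\ref{modp}, $\ord\bar g_j=e_j$.

\begin{prop}\label{eisenstein}
For $0\le i<j$ we have $(g_i,g_j)=(p,t^{e_i})$.
\end{prop}

\begin{proof}
Let $f=f_{j-2}$ if $j\ge2$, and $f=f_0$ if $j=1$. We claim that $p\in(g_j,f)$. For $j\ge2$, Lemma~\ref{chain}(ii) with $\varphi=p$ gives $(g_jf,f^2)=(pf,f^2)$, and we divide by $f$. For $j=1$, work over $R/(f_0,f_1)$, where $u$ and $v$ lift. Since $u^*u=1$, the map of lines $(\Lie\XX)_0\to\Lie\YY$ induced by $u^*$ is an isomorphism. Since $u^*v=0$, it follows that $\Lie v=0$. Hence $p=\Lie(v^*v)$ is zero in this ring, as claimed.

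Write $p=r_1g_j+r_2f$. As $\ord\bar f<e_j$, reduction modulo $p$ shows that $r_2\in\mm$. So $r_1g_j\equiv p\bmod\mm^2$, and $g_j\notin\mm^2$. Now write
$$g_j=\epsilon t^{e_j}+pc,\qquad g_i=\epsilon't^{e_i}+pc',$$
with units $\epsilon,\epsilon'$. Since $e_j\ge2$ and $g_j\notin\mm^2$, the element $c$ is a unit. Since $e_j>e_i$, the element $g_j-(\epsilon/\epsilon')t^{e_j-e_i}g_i$ is $p$ times a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{length}]
We have $f_{2\alpha}=g_0g_2\cdots g_{2\alpha}$ and $f_{2\beta+1}=g_1g_3\cdots g_{2\beta+1}$. Intersection numbers of curves in the regular local ring $R$ are additive in each argument, so Proposition~\ref{eisenstein} gives the first equality in (\ref{doublesum}).

In the double sum only $e_0,\dots,e_a$ occur. The term $e_l$ occurs $(b+1-l)/2$ times if $l\equiv a\bmod2$, and $(a+1-l)/2$ times otherwise. Adding the contributions of $e_l$ and $e_{l+1}$, we find that $p^l$ occurs $(a+b+1-2l)/2$ times.
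\end{proof}

\parthead{Part III: Eisenstein series}

\section{The central derivative}\label{s.eis}

Let $\psi$ be the standard additive character of $\mathbb A/\Q$. At each place we use the measure on $\Herm_n$ that is self-dual for $\psi(\tr bb')$, and the measure on $n$-tuples of vectors that is self-dual for $\psi(\tr_{\kay/\Q}\tr(x,y))$. Fix a character $\eta$ of $\kay_{\mathbb A}^\times/\kay^\times$ extending $\chi^n$. It determines a Weil representation $\omega$ of $\UU(n,n)$ for each local hermitian space of dimension $n$ \cite{Ku1}.

Let $\phi_\ell$ be the characteristic function of $L_\ell^n$, and let $\phi_\infty(x)=\exp(-2\pi\tr(x,x))$, taken for the \emph{positive definite} space. If $h\in\UU(n,n)(\Q_\ell)$ has Levi component $m\in\GL_n(\kay_\ell)$ in the standard Iwasawa decomposition for the Siegel parabolic $P$, put
$$\Phi_\ell(h,s)=(\omega(h)\phi_\ell)(0)\cdot|N_{\kay/\Q}\det m|_\ell^{s/2},\qquad\ell\le\infty.$$
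For $z$ in the hermitian half space, choose $h_z\in P(\mathbb R)$ taking $i1_n$ to $z$, with Levi component $m_z$. With $\Phi=\otimes\,\Phi_\ell$, the Eisenstein series is
$$E(z,s,L)=\eta_\infty(\det m_z)^{-1}\det(\im z)^{-n/2}\sum_{\gamma\in P(\Q)\backslash\UU(n,n)(\Q)}\Phi(\gamma h_z,s).$$
It converges for $\re s>n$ and continues meromorphically. The variable $s$ is that of the classical series in the introduction of \cite{KR2}.

For nonsingular $T$ only the open Bruhat cell contributes to the $T$-th Fourier coefficient, which is therefore a product of local integrals (cf.\ \cite{Ku2}). Inserting the formulas for $\omega$, we get
\begin{equation}\label{product}
E_T(z,s,L)=(-1)^n\,W_{T,\infty}(z,s)\prod_{\ell<\infty}W_{T,\ell}(s),
\end{equation}
where
\begin{align*}
W_{T,\ell}(s)&=\int_{\Herm_n(\kay_\ell)}\Big(\int_{L_\ell^n}\psi_\ell(\tr b(x,x))\,dx\Big)\,[O_\ell^n+bO_\ell^n:O_\ell^n]^{-s/2}\,\psi_\ell(-\tr Tb)\,db,\\
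W_{T,\infty}(z,s)&=\det(\im z)^{s/2}\int_{\Herm_n(\C)}\det\Big(\frac{z+b}i\Big)^{-n}|\det(z+b)|^{-s}\,\psi_\infty(-\tr Tb)\,db .
\end{align*}
The sign is the $n$-th power of the product of the local Weil indices. For the global space $L\otimes\Q$ this product is $1$, and changing the signature to $(n,0)$ multiplies it by $-1$.

\begin{lem}\label{arch}
For $T>0$ the function $W_{T,\infty}(z,s)$ is entire in $s$, and
$$W_{T,\infty}(z,0)=\kappa_\infty\,q^T,\qquad\kappa_\infty=\prod_{j=1}^n\frac{(2\pi)^j}{(j-1)!}.$$
\end{lem}

\begin{proof}
Put $J(b)=\det((z+b)/i)$. By Shimura \cite[\S\S1, 3]{Sh}, for $T>0$ the integral $\Xi(\lambda,\lambda')=\int J^{-\lambda}\bar J^{-\lambda'}\psi_\infty(-\tr Tb)\,db$ extends to an entire function on $\C^2$. Our integral is $\Xi(n+s/2,s/2)$. For large $\re\lambda$, the gamma integral of the cone of positive matrices reads
$$\det(z/i)^{-\lambda}=c(\lambda)\int_{S>0}(\det S)^{\lambda-n}q^S\,dS,\qquad c(\lambda)=\frac{(2\pi)^{n\lambda-n(n-1)/2}}{\prod_{j=0}^{n-1}\Gamma(\lambda-j)}.$$
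Fourier inversion gives $\Xi(\lambda,0)=c(\lambda)(\det T)^{\lambda-n}q^T$. Now continue to $\lambda=n$.
\end{proof}

For finite $\ell$ put
\begin{equation}\label{kappaell}
\kappa_\ell(L)=\frac{\vol\{x\in L_\ell^n\mid x\text{ is a basis of }L_\ell\}}{\vol\{(x,x)\mid x\text{ is a basis of }L_\ell\}} .
\end{equation}
The proof of the next proposition occupies section~\ref{s.den}.

\begin{prop}\label{whittaker}
Each $W_{T,\ell}(s)$ is a polynomial in $\ell^{-s/2}$.

(i) For every $\ell$ we have $W_{T,\ell}(0)=\kappa_\ell(L)\,N_\ell(T,L)$.

(ii) If $\ell\nmid\Delta\det T$, then $W_{T,\ell}(s)=\prod_{i=1}^n(1-\chi(\ell)^i\ell^{-i-s})$. In particular, taking $T=1_n$, we have $\kappa_\ell(L)=\prod_{i=1}^n(1-\chi(\ell)^i\ell^{-i})$ for all $\ell\nmid\Delta$.

(iii) If $p$ is inert and $L_{T,p}$ has the basis (\ref{basis}), then $W'_{T,p}(0)=\kappa_p(L)\,\mu_p(T)\log p$.
\end{prop}

Let $L^\Delta(s,\chi^i)$ be the $L$-function without its Euler factors at the divisors of $\Delta$. The product of all the local constants is
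\begin{equation}\label{kappa}
\kappa(L)=\kappa_\infty\prod_{\ell\mid\Delta}\kappa_\ell(L)\prod_{i=1}^nL^\Delta(i,\chi^i)^{-1}.
\end{equation}
This is the volume named in the introduction. Indeed, a non-empty fiber of $x\mapsto(x,x)$ over a nonsingular matrix is a torsor under the unitary group, and the quotient of our two measures is the local Tamagawa measure on it. For this measure $\kappa_\ell(L)$ is the volume of the stabilizer of $L_\ell$, and $\kappa_\infty$ is the volume of $\UU(n)$.

\begin{cor}\label{coefficient}
If $|\Diff_0(T)|\ge2$, then $E'_T(z,0,L)=0$. If $\Diff_0(T)=\{p\}$ and $\tau(L_{T,p})\le2$, then
$$E'_T(z,0,L)=(-1)^n\kappa(L)\cdot\mu_p(T)\log p\cdot\prod_{\ell\ne p}N_\ell(T,L)\cdot q^T.$$
\end{cor}

\begin{proof}
By (ii), the factors of (\ref{product}) with $\ell\nmid\Delta\det T$ multiply to the inverse of a product of partial $L$-functions at $s+1,\dots,s+n$. This is holomorphic at $s=0$, since $L(1,\chi)\ne0$. The remaining finitely many factors are entire. By (i), the factor at each prime of $\Diff_0(T)$ vanishes at $s=0$. This proves the first assertion. For the second, differentiate the factor at $p$ and evaluate the others.
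\end{proof}

\section{Representation densities}\label{s.den}

Fix $\ell$, and write $L$ and $L_T$ for their completions at $\ell$. The $\GL_n(O_\ell)$-orbit of $T$ is open, so it contains $T+U$ for some lattice $U\subset\Herm_n(\kay_\ell)$.

Let $M$ be a self-dual lattice of rank $m\ge n$. The image of the measure on $M^n$ under $x\mapsto(x,x)$ is $\GL_n(O_\ell)$-invariant. On the orbit of $T$ it is therefore a constant multiple of Haar measure. This constant is the density $\delta(M,L_T)$. We define $\delta^{\rm pr}(M,L_T)$ in the same way, using only the \emph{primitive} $x$, those for which $x:O_\ell^n\to M$ is a split injection.

\begin{lem}\label{decomp}
We have
$$\delta(M,L_T)=\sum_{L'}[L':L_T]^{n-m}\,\delta^{\rm pr}(M,L'),$$
where $L'$ runs over the integral lattices in $V_{T,\ell}$ containing $L_T$.
\end{lem}

\begin{proof}
Sort the $x\in M^n$ with $(x,x)$ near $T$ by the lattice $L'=x^{-1}(M)\subset\kay_\ell^n$. Its index over $O_\ell^n$ is bounded in terms of $\det T$. If $L'=gO_\ell^n$, the $x$ belonging to $L'$ are those for which $xg$ is primitive. The substitution $x\mapsto xg$ multiplies the measure on tuples by $[L':L_T]^m$, and the measure on their Gram matrices by $[L':L_T]^n$. Lattices $L'$ that are not integral contribute zero.
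\end{proof}

\begin{lem}\label{primitive}
Let $m\ge2n$. If $\ell$ is inert and $L'$ is integral, then
$$\delta^{\rm pr}(M,L')=\prod_{i=0}^{n+\tau(L')-1}\big(1-(-\ell)^{i-m}\big).$$
If $\ell$ is split and $L'$ is self-dual, then $\delta^{\rm pr}(M,L')=\prod_{i=0}^{n-1}(1-\ell^{i-m})$.
\end{lem}

\begin{proof}
Here $M^n$ and $\Herm_n(O_\ell)$ have volume one. At a primitive $x$, the differential $y\mapsto(y,x)+(x,y)$ maps $M^n$ onto $\Herm_n(O_\ell)$, because $M$ is self-dual and the trace $O_\ell\to\Z_\ell$ is onto. By Hensel's lemma, $\ell^{2mn-n^2}\delta^{\rm pr}(M,L')$ is the number of isometric injections $L'/\ell L'\to M/\ell M$.

For $\ell$ split, this is the number of pairs of $m\times n$ matrices over $\F_\ell$ with ${}^tx'x''=1_n$, namely $\ell^{n(m-n)}\prod_{i<n}(\ell^m-\ell^i)$.

Let $\ell$ be inert. A non-degenerate hermitian space of dimension $d$ over $\F_{\ell^2}$ has $\ell^{2d-1}(1-(-\ell)^{-d})$ vectors of norm one, and $\ell^{2d-1}(1-(-\ell)^{-d})(1-(-\ell)^{1-d})$ non-zero isotropic vectors. Put $\tau=\tau(L')$ and choose the images of an orthogonal basis one at a time. The $n-\tau$ vectors of norm one are chosen in spaces of dimensions $m,m-1,\dots$. After $j$ vectors of the radical have also been chosen, the next is one of the $\ell^{2j}$ lifts of a non-zero isotropic vector in a non-degenerate space of dimension $m-n+\tau-2j$. The product of these numbers gives the formula.
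\end{proof}

\begin{proof}[Proof of Proposition~\ref{whittaker}]
For large $\re s$, the integral $W_{T,\ell}(s)$ depends only on the orbit of $T$. Averaging over $T+U$ shows that we may integrate over the compact lattice $U^\perp$ instead of $\Herm_n(\kay_\ell)$. So $W_{T,\ell}(s)$ is a polynomial in $\ell^{-s/2}$. At $s=0$, integrating first over $b$ gives
$$W_{T,\ell}(0)=\vol(U)^{-1}\vol\{x\in L^n\mid(x,x)\in T+U\}=\delta(L,L_T).$$
Apply Lemma~\ref{decomp} with $m=n$. A primitive tuple is now a basis, so $\delta^{\rm pr}(L,L')$ is $\kappa_\ell(L)$ if $L'\simeq L$ and is zero otherwise. This proves (i).

For $\ell\nmid\Delta$ we use Rallis's interpolation. Let $\mathbb H$ be the self-dual hyperbolic plane. Then
$$\int_{\mathbb H^n}\psi_\ell(\tr b(y,y))\,dy=\vol\{y'\in O_\ell^n\mid by'\in O_\ell^n\}=[O_\ell^n+bO_\ell^n:O_\ell^n]^{-1}.$$
Hence the same computation gives $W_{T,\ell}(s)=\delta(L\oplus\mathbb H^{s/2},L_T)$ for all even integers $s\ge0$. The values at large even $s$ determine the polynomial. Lemmas~\ref{decomp} and~\ref{primitive}, with $m=n+s$, now give (ii). For $p$ inert they give
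\begin{equation}\label{CY}
W_{T,p}(s)=\prod_{i=1}^n\big(1-(-p)^{-i}p^{-s}\big)\cdot\sum_{L'}[L':L_T]^{-s}\prod_{i=0}^{\tau(L')-1}\big(1-(-p)^ip^{-s}\big).
\end{equation}

In case (iii), Lemma~\ref{lattices}(ii) shows that the $L'$ are exactly the lattices between $L_T$ and $\Lambda$. They correspond to the sublattices $L''$ of $O_pu\oplus O_pv$ containing $p^\alpha u$ and $p^\beta v$. We have $\tau(L')=1$ if $L''$ projects onto $O_pu$, and $\tau(L')=2$ otherwise. Every term of (\ref{CY}) contains the factor $1-p^{-s}$. So $W'_{T,p}(0)$ is $\kappa_p(L)\log p$ times the number of these lattices, counted with weight $1$ if $\tau=1$ and with weight $p+1$ if $\tau=2$.

Sort the $L''$ by their intersections $p^iO_pu$ and $p^jO_pv$ with the two axes, where $0\le i\le\alpha$ and $0\le j\le\beta$. For fixed $(i,j)$, the image of $L''$ in $O_p/p^i\oplus O_p/p^j$ is the graph of an arbitrary isomorphism between the submodules of some length $c\le\min(i,j)$ of the two summands. There are $|(O_p/p^c)^\times|$ of these for each $c$, hence $p^{2k}$ with $c\le k$. Moreover $\tau=1$ exactly when $c=i$. The weighted number is thus
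$$\begin{cases}
1=e_0&\text{if }i=0,\\
(p+1)p^{2i-2}+(p^{2i}-p^{2i-2})=e_{2i}&\text{if }0<i\le j,\\
(p+1)p^{2j}=e_{2j+1}&\text{if }i>j.
\end{cases}$$
This is the term of index $(i,j)$ in (\ref{doublesum}), and (iii) follows.
\end{proof}

\parthead{Part IV: Intersection numbers}

\section{Proof of the main theorem}

Part (i) of Theorem~\ref{main} follows from Lemma~\ref{support} and Corollary~\ref{coefficient}.

The assertions of part (ii) about support, dimension and multiplicity are Lemma~\ref{support}, Corollary~\ref{count} and Theorem~\ref{length}. It remains to treat the derived tensor product. Let $T$ be non-degenerate and $\xi\in\ZZ(T)(\F)$. By Lemma~\ref{chain}(i), each $I(x_i)$ in (\ref{localring}) has one generator. These $n$ elements define a quotient of finite length of a regular local ring of dimension $n$, so they form a regular sequence. The completed local ring of each $\ZZ(T_i)$ at the image of $\xi$ is then resolved by the Koszul complex of a subsequence. The tensor product of these complexes is the Koszul complex of the whole sequence, which resolves $\widehat{\mathcal O}_{\ZZ(T),\xi}$. Hence
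$$\langle\ZZ(T_1),\dots,\ZZ(T_r)\rangle_T=\length(\ZZ(T))\cdot\log p.$$

For part (iii), Corollary~\ref{count} and Theorem~\ref{length} give
$$\length(\ZZ(T)^L)=\frac{h_{\kay}}{w_{\kay}}\cdot\mu_p(T)\cdot\prod_{\ell\ne p}N_\ell(T,L),$$
which is zero unless $L\otimes\Q\simeq V$. Comparison with Corollary~\ref{coefficient} gives (\ref{bygenus}). Since each point has a unique genus, (\ref{weighted}) follows by summation.\qed

\parthead{Part V: Examples}

\section{The dependence of the constant on the genus}\label{s.ex}

The numerator of (\ref{kappaell}) is the same for all self-dual lattices of rank $n$. Hence $\kappa_\ell(L)$ is inversely proportional to the proportion of matrices in $\Herm_n(O_\ell)$ that are Gram matrices of $L_\ell$. We use the classification in \cite[\S\S8--10]{Ja}.

For $n$ odd and $\ell$ ramified there are two classes of self-dual lattices, and scaling by a unit that is not a norm interchanges them. So $C(L)$ is the same for all $L$, and (\ref{KRform}) holds with a constant depending only on $\kay$ and $n$. For $n$ even this can fail in two ways.

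\begin{example}
Let $n=2$ and $\Delta=-15$. At $\ell=3,5$ a self-dual lattice is determined by its reduction, a quadratic plane over $\F_\ell$. So $\kappa_\ell(L)$ is proportional to the order of the orthogonal group of this plane, which is $2(\ell-1)$ if the plane is split and $2(\ell+1)$ if not. For $T=\diag(1,11)$ both planes are split, and for $T=\diag(1,7)$ neither is. Both matrices are non-degenerate, and their constants in (\ref{KRform}) are in the ratio $1:3$. Thus the constant depends on $V$.
\end{example}

\begin{example}
Let $n=2$ and $\Delta=-4$. Only the split space $V$ occurs. It has an even genus $L_{\rm ev}$, in which all norms are even, and an odd genus $L_{\rm odd}$. Their Gram matrices at $2$ are the even and the odd matrices of determinant $\equiv-1\bmod4$.

Half of all matrices in $\Herm_2(O_2)$ are unimodular. Those with even diagonal have proportion $1/8$, and all have determinant $\equiv-1\bmod4$. The others have proportion $3/8$. Half of these have determinant $\equiv-1\bmod4$, as one sees by adding $2$ to one diagonal entry when the other is odd. Hence $C(L_{\rm ev}):C(L_{\rm odd})=3:2$.

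The matrices $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ and $\diag(1,3)$ both have $\Diff_0(T)=\{3\}$ and $\length(\ZZ(T))=1/4$. The first cycle has even genus and the second has odd genus. By (\ref{bygenus}), the coefficients of $q^T$ in $E'(z,0,V)$ are in the ratio $3:2$, although the intersection numbers are equal. So the weights in (\ref{weighted}) are needed even within one space $V$.
\end{example}

\end{document}
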